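% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\define\eps{\varepsilon}
\define\om{\omega}
\define\dl{\delta}
\define\bd{\partial}
\define\sm{\setminus}
\define\sbs{\subset}
\define\ovr{\overline}
\define\cl{\operatorname{cl}}
\define\supp{\operatorname{supp}}
\define\ess{\operatorname{ess}}
\define\dist{\operatorname{dist}}
\topmatter
\title Uniqueness on clusters of analytic disks\endtitle
\keywords Analytic disks, harmonic measure, uniqueness property, polynomial hulls\endkeywords
\subjclass Primary: 32C25; secondary: 32E20, 31A15\endsubjclass
\abstract A limit of analytic disks may contain no analytic disk. Poletsky proved that it can still carry an identity theorem: on the cluster of a minimal leaf, a uniform limit of holomorphic functions that vanishes on a non-empty open set vanishes everywhere. We give a short proof of this theorem and of its local versions. The quantitative estimate at the center of the original proof is replaced by one truncation of a superharmonic function, and no covering maps are needed.

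A similar truncation shows that a leaf chosen as small as possible in a polynomial hull is automatically perfect.
\endabstract
\endtopmatter
\document

\heading \S 0. Introduction\endheading

We begin with an example from \cite{6}. The disks $f_j(\zeta)=(\zeta,\zeta^j)$, $|\zeta|<1$, accumulate on the union of the horizontal disk $\{|z_1|\le1,\ z_2=0\}$ and the solid torus $\{|z_1|=1,\ |z_2|\le1\}$. On this set the function $z_2$ vanishes near the origin, but not identically. The reason appears when the center of the $j$-th disk is moved to $\zeta=1-1/j$. From there, harmonic measure sees in the limit only one vertical disk, and this disk misses the open set on which $z_2$ vanishes. Is such a loss of visibility the only obstruction to uniqueness?

The classical identity theorem cannot decide this, because the limit sets built by Stolzenberg \cite{10} and Wermer \cite{11} contain no analytic disks. Goldmann found that Wermer's set has the uniqueness property all the same (see \cite{6, \S\S 0, 4}). Poletsky names the generalization of this fact as a main goal of \cite{6}, and his theorem answers the question: {\it the algebra $\Cal H(L)$ of a minimal leaf $L$ is analytic.} It comes with a maximum principle and with uniqueness statements under weaker hypotheses \cite{6, Corollaries 4.2, 4.3, 4.5--4.7}. We prove all of these in Theorem 3.2, with the original hypotheses.

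The difficulty is to find many points at which the disks can be recentered without collapsing to a point. In \cite{6} they come from Lemma 4.2, which uses a logarithmic barrier to bound two harmonic measures from below, on a specially chosen sphere, in terms of five parameters. The argument then passes through Theorems 4.4 and 4.5. Universal coverings enter in Theorem 3.1, to remove non-essential points, and in Theorem 3.2, to obtain the maximum principle. The theory was developed further in \cite{7} and \cite{8}, but I know of no other proof of the uniqueness theorem.

Our observation is that no estimate is required. A Brownian path that reaches a small ball must first cross any sphere separating the ball from its starting point. So, from some point of that sphere, its chance of reaching the ball is about as good as it was at the start. The precise statement is Lemma 1.1. Its proof takes a few lines, uses no probability, and works for every separating sphere and every continuous mapping.

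The plan of combining recentered disks with the two constants theorem is Poletsky's. So are the proof of Theorem 3.1 below, the idea of Lemma 2.2, and the diagonal argument for the local statement. Truncating and gluing superharmonic functions is a classical device \cite{9, Theorem 2.4.5}. The proof in \S\S 1--3 uses only standard facts about the unit disk. In \S 4, which is not needed for the main theorem, we obtain the perfect leaves in polynomial hulls of \cite{6, Theorem 5.2}, again without coverings.

\heading \S 1. Harmonic measures\endheading

Let $U$ be the unit disk, $S$ its boundary, and $m$ the normalized length on $S$. Let $B(p,r)$ denote an open ball in $\Bbb C^n$. For a continuous mapping $f:U\to\Bbb C^n$ and an open set $V\sbs\Bbb C^n$, the {\it harmonic measure} $\om_f(\cdot,V)$ of $f^{-1}(V)$ is the infimum of the superharmonic functions $s\ge0$ on $U$ with $s\ge1$ on $f^{-1}(V)$.

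Since $f^{-1}(V)$ is open, this infimum is itself superharmonic \cite{1, \S 5.3}. It takes values in $[0,1]$, equals $1$ on $f^{-1}(V)$, and is monotone and subadditive in $V$. By definition, for a superharmonic $s\ge0$ and a number $t>0$,
$$s\ge t\ \text{ on } f^{-1}(V)\quad\Longrightarrow\quad s\ge t\,\om_f(\cdot,V)\ \text{ on } U.\tag1$$

\proclaim{Lemma 1.1} Let $f:U\to\Bbb C^n$ be continuous, let $B$ be a ball with $f(0)\notin\ovr B$, and let $A\sbs B$ be open. If $\om_f(0,A)>\dl>0$, then $\om_f(a,A)>\dl$ at some point $a$ with $f(a)\in\bd B$.\endproclaim

\demo{Proof} Suppose that $w=\om_f(\cdot,A)$ is at most $\dl$ on $\Gamma=f^{-1}(\bd B)$. Put $s=w$ on $f^{-1}(B)$ and $s=\min(w,\dl)$ elsewhere. Then $s$ is superharmonic on $U\sm\Gamma$. We have $\min(w,\dl)\le s\le w$ on $U$, with equality throughout on $\Gamma$. At points of $\Gamma$ the first inequality therefore gives lower semicontinuity of $s$, and the second gives the super-mean-value property. Thus $s$ is superharmonic on $U$. It is non-negative and equals $1$ on $f^{-1}(A)$, so $w(0)\le s(0)\le\dl$, a contradiction.\qed\enddemo

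A bounded holomorphic mapping $f$ has radial limits almost everywhere on $S$. We write $\mu_f$ for the image of $m$ under these boundary values. For open $V$ and $r<1$, the super-mean-value inequality gives $\om_f(0,V)\ge m\{\zeta\in S:f(r\zeta)\in V\}$. Hence, by Fatou's lemma,
$$\om_f(0,V)\ge\mu_f(V).\tag2$$

To move the center of a disk we use the automorphisms $G_a(\zeta)=(\zeta+a)/(1+\ovr a\zeta)$. By conformal invariance, $\om_{f\circ G_a}(0,V)=\om_f(a,V)$. Likewise, for continuous $\varphi$, the number $\int\varphi\,d\mu_{f\circ G_a}$ is the value at $a$ of the Poisson integral of $\varphi\circ f|_S$.

\heading \S 2. Leaves\endheading

We use the notions of \cite{6}. A {\it leaf} is a uniformly bounded sequence $L=\{f_j\}$ of holomorphic mappings $U\to\Bbb C^n$ whose measures $\mu_{f_j}$ have a weak limit $\mu_L$. Every uniformly bounded sequence has a subsequence which is a leaf. We write $\supp L$ for the support of $\mu_L$. The {\it center} of $L$ is $z_L=\lim f_j(0)=\int z\,d\mu_L$.

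The {\it cluster} $\cl L$ is the compact set of points all of whose neighbourhoods meet $f_j(U)$ for infinitely many $j$. A point $p$ is {\it essential} if
$$\limsup_{j\to\infty}\om_{f_j}(0,B(p,r))>0\quad\text{for all } r>0.$$
The essential points form a closed set $\ess L\sbs\cl L$. It contains $z_L$ and, by (2), also $\supp L$. The leaf is {\it perfect} if $\ess L=\cl L$, and {\it non-trivial} if $\ess L\ne\{z_L\}$.

Compactness gives two facts.
\roster
\item"(a)" Every neighbourhood of $\cl L$ contains $f_j(U)$ for all large $j$.
\item"(b)" If $V$ is open and $\ovr V\cap\ess L=\emptyset$, then $\om_{f_j}(0,V)\to0$.
\endroster
For (b), intersect $\ovr V$ with a closed ball containing all the disks, cover the result by finitely many balls whose harmonic measures tend to $0$, and use subadditivity.

A {\it subleaf} of $L$ is a leaf of the form $M=\{f_{j_k}\circ G_{a_k}\}$, where $j_1<j_2<\dots$ and $a_k\in U$. Clearly $\cl M\sbs\cl L$. A perfect leaf $L$ is {\it minimal at} $z$ if $\ess M=\cl L$ for every non-trivial subleaf $M$ with center $z$. It is {\it minimal} if this holds at all points of $\cl L$.

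In \cite{6} the name subleaf is given to a perfection of $M$, that is, a perfect leaf with the same measure as $M$ and with cluster $\ess M$. Minimality depends only on its center and its cluster. So the condition above is the one in \cite{6}, and we never need to construct the perfection.

\proclaim{Lemma 2.1} Let $L$ be a leaf, $p\in\ess L$ and $0<r<\|p-z_L\|$. Then some non-trivial subleaf of $L$ has its center on $\bd B(p,r)$.\endproclaim

\demo{Proof} Let $A=B(p,r/2)$. There is $\dl>0$ such that $\om_{f_j}(0,A)>\dl$ and $\|f_j(0)-p\|>r$ for infinitely many $j$. For these $j$, Lemma 1.1 gives points $a_j$ with $f_j(a_j)\in\bd B(p,r)$ and $\om_{f_j}(a_j,A)>\dl$. Extract a leaf $M$ from $\{f_j\circ G_{a_j}\}$. Then $z_M\in\bd B(p,r)$, while $\ess M$ meets $\ovr A$ by (b).\qed\enddemo

The next lemma is needed only for the maximum principle and the local statement. It is a form of \cite{6, Lemma 4.1(3)}; see also \cite{7, Lemma 2.2}, as quoted in \cite{8, \S 2}.

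\proclaim{Lemma 2.2} Every essential point $p$ of a leaf $L$ is the center of a subleaf $M$ with $\supp M\sbs\supp L$.\endproclaim

\demo{Proof} Let $\rho=\dist(\cdot,\supp L)$. The functions $s_j(a)=\int\rho\,d\mu_{f_j\circ G_a}$ are harmonic and non-negative, and $s_j(0)\to0$. Since $p$ is essential, we can choose $j_1<j_2<\dots$ with
$$s_{j_k}(0)<\frac1k\,\om_{f_{j_k}}(0,B(p,1/k)).$$
By (1) there are points $a_k$ with $f_{j_k}(a_k)\in B(p,1/k)$ and $s_{j_k}(a_k)<1/k$. Any leaf $M$ extracted from $\{f_{j_k}\circ G_{a_k}\}$ has center $p$ and satisfies $\int\rho\,d\mu_M=0$.\qed\enddemo

The center of a leaf is the barycenter of its measure, so this lemma shows that $\supp L=\{z_L\}$ implies $\ess L=\{z_L\}$. Thus non-triviality can equally be expressed as $\supp L\ne\{z_L\}$.

\heading \S 3. Uniqueness on leaves\endheading

Let $\Cal H(L)$ be the algebra of uniform limits on $\cl L$ of functions holomorphic near $\cl L$. It contains the uniform limits of polynomials. It is called {\it analytic} if its only element vanishing on a non-empty relatively open subset of $\cl L$ is $0$.

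For $z\in\cl L$ and an open set $V\sbs\Bbb C^n$ put
$$\om(z,V,L)=\sup\ \limsup_{k\to\infty}\om_{f_{j_k}}(a_k,V),$$
where the supremum is over all $j_1<j_2<\dots$ and $a_k\in U$ with $f_{j_k}(a_k)\to z$. For an arbitrary set $E$, let $\om(z,E,L)$ be the infimum of $\om(z,V,L)$ over open $V\supset E$. The {\it midrib} of $L$ is the closure of the set of $z\in\cl L$ such that $\om(z,W,L)>0$ for all neighbourhoods $W$ of $z_L$.

The two constants theorem \cite{6, Theorem 4.3} is inequality (1) applied to a logarithm.

\proclaim{Theorem 3.1} Let $h\in\Cal H(L)$ and $0<c<C$. If $|h|\le C$ on $\cl L$ and $|h|\le c$ on a set $E\sbs\cl L$, then $|h(z)|\le c^dC^{1-d}$ for $z\in\cl L$, where $d=\om(z,E,L)$.\endproclaim

\demo{Proof} Fix $\eps>0$ and put $c'=c+\eps$, $C'=C+\eps$. Choose a holomorphic function $\varphi$ on a neighbourhood of $\cl L$, with $|\varphi|<C'$ there and $|\varphi-h|<\eps$ on $\cl L$. The open set $V=\{|\varphi|<c'\}$ contains $E$. For large $j$ the function $\log(C'/|\varphi\circ f_j|)$ is defined on $U$ by (a), and it is positive and superharmonic, or identically $+\infty$. So (1) gives
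$$|\varphi(f_j(a))|\le C'(c'/C')^{\om_{f_j}(a,V)},\qquad a\in U.$$
Hence $|\varphi(z)|\le C'(c'/C')^{\om(z,V,L)}\le C'(c'/C')^d$. Now let $\eps\to0$.\qed\enddemo

This proof does not use convergence of the measures $\mu_{f_j}$. In \cite{6} all the inequalities are written as strict. For $d<1$ that version follows by decreasing $C$ slightly. For $d=1$ equality can occur, as $f_j(\zeta)=\zeta$, $E=U$, $h(z)=z$, $c=1$ show at $z=1$.

\proclaim{Corollary 3.1} Let $B$ be a ball, and let $h\in\Cal H(L)$ vanish on $\ovr B\cap\cl L$. Then $h(z)=0$ whenever $\om(z,B,L)>0$.\endproclaim

\demo{Proof} Let $V$ be an open set containing $E=\ovr B\cap\cl L$. By (a), applied to $V\cup(\Bbb C^n\sm\ovr B)$, we have $f_j^{-1}(B)\sbs f_j^{-1}(V)$ for large $j$. Hence $\om(z,E,L)\ge\om(z,B,L)>0$, and we let $c\to0$ in Theorem 3.1.\qed\enddemo

We come to the main theorem.

\proclaim{Theorem 3.2} Let $L$ be a perfect leaf and let $V$ be a non-empty relatively open subset of $\cl L$. Let $Z$ be the set of common zeros of all $h\in\Cal H(L)$ that vanish on $V$. Then:
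\roster
\item $z_L\in Z$;
\item if $L$ is minimal, then $Z=\cl L$, so the algebra $\Cal H(L)$ is analytic;
\item if $L$ is minimal at $z_L$ and $z_L\notin\supp L$, then $Z$ contains a neighbourhood of $z_L$ in $\cl L$ and the midrib of $L$;
\item $\max_{\cl L}|h|=\max_{\supp L}|h|$ for all $h\in\Cal H(L)$, so $\cl L$ lies in the polynomial hull of $\supp L$.
\endroster\endproclaim

\demo{Proof} The set $Z$ is closed. Fix $q\in V$ and a ball $B$ centered at $q$ with $\ovr B\cap\cl L\sbs V$. By Corollary 3.1, for every subleaf $M=\{g_k\}$,
$$\limsup_{k\to\infty}\om_{g_k}(0,B)>0\quad\Longrightarrow\quad z_M\in Z.\tag3$$
In particular, $z_M\in Z$ whenever $q\in\ess M$.

1) Take $M=L$.

2) Minimality gives $q\in\ess M$ for every non-trivial subleaf $M$, so $Z$ contains the centers of all these subleaves. By Lemma 2.1, every point of $\cl L$ other than $z_L$ is a limit of such centers. Together with 1), this gives $Z=\cl L$.

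3) Suppose that points $p_k\in\cl L\sm Z$ converge to $z_L$. By Lemma 2.2, each $p_k$ is the center of a subleaf supported in $\supp L$. Along this subleaf the harmonic measure of $B$ tends to $0$, by (3). So we can pick from it a mapping $g_k=f_{j_k}\circ G_{a_k}$, with $j_k>j_{k-1}$, such that
$$\|g_k(0)-p_k\|+\int\dist(z,\supp L)\,d\mu_{g_k}+\om_{g_k}(0,B)<\frac1k.$$
A leaf $M$ extracted from $\{g_k\}$ is a subleaf of $L$ with $z_M=z_L$, $\supp M\sbs\supp L$ and $q\notin\ess M$. It is non-trivial, because $\ess M$ contains the non-empty set $\supp M$, which misses $z_L$. This contradicts minimality at $z_L$.

Thus $\ovr W\cap\cl L\sbs Z$ for some ball $W$ centered at $z_L$. By Corollary 3.1, the closed set $Z$ contains every $z$ with $\om(z,W,L)>0$, and hence it contains the midrib.

4) Given $p\in\cl L$, let $M=\{g_k\}$ be the subleaf from Lemma 2.2. If $\varphi$ is holomorphic near $\cl L$, then $\varphi(g_k(0))=\int\varphi\,d\mu_{g_k}$ for large $k$, by (a). Hence $|\varphi(p)|=|\int\varphi\,d\mu_M|\le\max_{\supp L}|\varphi|$. This inequality passes to uniform limits.\qed\enddemo

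\heading \S 4. Polynomial hulls\endheading

In this section we use two published results.

The first is the disk formula of Poletsky \cite{5} and of Bu and Schachermayer \cite{2}, on which \cite{6, \S 5} also rests; see also \cite{3, Theorem 1.1}. Let $\psi$ be bounded and upper semicontinuous on an open set $D\sbs\Bbb C^n$. Then $z\mapsto\inf\int\psi\,d\mu_f$ is plurisubharmonic on $D$, where $f$ ranges over the continuous mappings $\ovr U\to D$ that are holomorphic on $U$ and satisfy $f(0)=z$. Taking $\psi=-\chi_W$ for an open set $W$, we see that the supremum over the same mappings,
$$u_{D,W}(z)=\sup\mu_f(W),$$
is plurisuperharmonic on $D$. It takes values in $[0,1]$ and equals $1$ on $D\cap W$.

The second is the equality of hulls \cite{4, Theorem 4.3.4}. If $X$ is a compact subset of a ball $D$ and $v$ is plurisubharmonic on $D$, then $v\le\sup_Xv$ on the polynomial hull $\hat X$.

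\proclaim{Theorem 4.1} Let $X\sbs\Bbb C^n$ be compact and $z_0\in\hat X$. There is a perfect leaf $L=\{f_j\}$ such that:
\roster
\item $z_L=z_0$, $\supp L\sbs X$ and $\cl L\sbs\hat X$;
\item every neighbourhood of $\hat X$ contains $f_j(U)$ for all large $j$;
\item $\ess M=\cl L$ for every leaf $M$ with $z_M=z_0$, $\supp M\sbs X$ and $\cl M\sbs\cl L$.
\endroster\endproclaim

\demo{Proof} Call a compact set $K\ni z_0$ {\it sufficient} if $u_{D,W}(z_0)=1$ for all open sets $D\supset K$ and $W\supset X$. By the two results above, a large closed ball is sufficient. The intersection of a chain of sufficient sets is sufficient, since each of its neighbourhoods contains a member of the chain. By Zorn's lemma there is a minimal sufficient set $K$.

Choose disks centered at $z_0$, the $j$-th lying within $1/j$ of $K$, whose measures give mass greater than $1-1/j$ to the $1/j$-neighbourhood of $X$. A subsequence is a leaf $L$ with $z_L=z_0$, $\supp L\sbs X$ and $\cl L\sbs K$.

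Let $M=\{g_j\}$ be any leaf with these three properties. We claim that $\ess M$ is sufficient. We may assume that $g_j(0)=z_0$, because translations tending to $0$ do not change $\mu_M$, $\cl M$ or $\ess M$. Given open sets $D\supset\ess M$ and $W\supset X$, let $N=\{z:\dist(z,\ess M)>\eta\}$, with $\eta>0$ so small that $D\cup N=\Bbb C^n$. The function
$$\min\bigl(1,\ u_{D,W}\circ g_j+\om_{g_j}(\cdot,N)\bigr)$$
is superharmonic on $g_j^{-1}(D)$ and equals $1$ on $g_j^{-1}(D\cap N)$. Extended by $1$ to $g_j^{-1}(N)$, it is superharmonic on $U$ and equals $1$ on $g_j^{-1}(W)$. So inequalities (2) and (1) of \S 1 give
$$\mu_{g_j}(W)\le\om_{g_j}(0,W)\le u_{D,W}(z_0)+\om_{g_j}(0,N).$$
The left side tends to $1$, and the last term tends to $0$ by (b). This proves the claim.

Since $K$ is minimal, $\ess M=K$. The case $M=L$ shows that $L$ is perfect and $\cl L=K$, and part 3) follows. Part 4) of Theorem 3.2 gives $\cl L\sbs\hat X$, and then (a) gives part 2).\qed\enddemo

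Zorn's lemma is also used in \cite{6, Corollary 4.4}, there on the subleaves of a leaf already known to be perfect. Here it yields perfectness itself, and with it the local uniqueness property.

\proclaim{Corollary 4.1} Let $z_0\in\hat X\sm X$ and let $L$ be the leaf of Theorem 4.1. If $h\in\Cal H(L)$ vanishes on a non-empty relatively open subset of $\cl L$, then it vanishes near $z_0$ and on the midrib of $L$.\endproclaim

\demo{Proof} The proof of part 3) of Theorem 3.2 uses minimality only for a subleaf $M$ with $z_M=z_L$ and $\supp M\sbs\supp L$. For such a subleaf, $\ess M=\cl L$ by Theorem 4.1.\qed\enddemo

\Refs
\ref\no 1\by D. H. Armitage and S. J. Gardiner\book Classical Potential Theory\publ Springer\yr 2001\endref
\ref\no 2\by S. Bu and W. Schachermayer\paper Approximation of Jensen measures by image measures under holomorphic functions and applications\jour Trans. Amer. Math. Soc.\vol 331\yr 1992\pages 585--608\endref
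\ref\no 3\by B. Drinovec Drnov\v sek and F. Forstneri\v c\paper The Poletsky--Rosay theorem on singular complex spaces\finalinfo arXiv:1104.3968\endref
\ref\no 4\by L. H\"ormander\book An Introduction to Complex Analysis in Several Variables\bookinfo 3rd ed.\publ North-Holland\yr 1990\endref
\ref\no 5\by E. A. Poletsky\paper Plurisubharmonic functions as solutions of variational problems\inbook Several Complex Variables and Complex Geometry (Santa Cruz, 1989), Part 1\publ Amer. Math. Soc.\yr 1991\pages 163--171\endref
\ref\no 6\by E. A. Poletsky\paper Sequences of analytic disks\yr 1992\finalinfo arXiv:math/9207202\endref
\ref\no 7\by E. A. Poletsky\paper Analytic geometry on compacta in $\Bbb C^n$\jour Math. Z.\vol 222\yr 1996\pages 407--424\endref
\ref\no 8\by E. A. Poletsky and R. Sigurdsson\paper Dirichlet problems for plurisubharmonic functions on compact sets\finalinfo arXiv:1005.0248\endref
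\ref\no 9\by T. Ransford\book Potential Theory in the Complex Plane\publ Cambridge Univ. Press\yr 1995\endref
\ref\no 10\by G. Stolzenberg\paper A hull with no analytic structure\jour J. Math. Mech.\vol 12\yr 1963\pages 103--111\endref
\ref\no 11\by J. Wermer\paper Polynomially convex hulls and analyticity\jour Ark. Mat.\vol 20\yr 1982\pages 129--135\endref
\endRefs
\enddocument
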